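\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\DeclareMathOperator{\Chc}{Chc}
\DeclareMathOperator{\chc}{chc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\def\F{\mathbb F}
\def\fo{\mathfrak o}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\fa{\mathfrak a}
\def\fsp{\mathfrak{sp}}
\def\Sp{\mathrm{Sp}}
\def\GL{\mathrm{GL}}
\def\Ss{\mathcal S}
\def\cF{\mathcal F}
\def\cA{\mathcal A}
\def\wt{\widetilde}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{lemA}{Lemma A.1}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[The p-adic Cauchy Harish-Chandra integral]{The p-adic Cauchy
Harish-Chandra integral as a stable limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

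\begin{document}
\maketitle

Loke and Przebinda constructed the Cauchy Harish-Chandra integral of a p-adic
dual pair by classifying Cartan subgroups and developing a microlocal calculus.

This article gives a short proof of their theorem. We truncate the defining
integral and show that, on each test function, the truncations are eventually
constant. One argument covers both types of dual pairs, and the group as well as
its Lie algebra.

\tableofcontents

\section{\bf Introduction}

Przebinda \cite{P1} attached to a real dual pair $(G,G')$ a family of
distributions on $\wt G$, indexed by the regular elements of $\wt G'$, to be used
as a kernel for the transfer of characters. This kernel produces invariant
eigendistributions, \cite{BP}. It computes Howe's correspondence for unitary
representations in the stable range, \cite{P2}, and for discrete series of unitary
groups of equal rank, \cite{M}. Loke and Przebinda \cite{LP1} constructed the
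p-adic kernel and conjectured a character formula, a weaker form of which they
verified in the stable range, \cite{LP2}. Our subject is the construction. We make
no claim about the conjecture.

Let $\F$ be a finite extension of $\mathbb Q_p$, with integers $\fo$, a prime
element $\varpi$, $|\varpi|=q^{-1}$, and a non-trivial additive character $\chi$.
The letter $\Ss$ stands for locally constant compactly supported functions. Let
$W$ be a symplectic space over $\F$ with its self-dual measure, and let $(G,G')$
be a reductive dual pair in $\Sp(W)$. A tilde denotes a preimage in the
metaplectic group.

Fix a Cartan subalgebra $\h'\subseteq\g'$ with centralizer $H'\subseteq G'$. An
element of $\h'$ or $H'$ is regular when its centralizer in $\g'$ is $\h'$. Let
$A'$ be the maximal split torus of $H'$, let $A''$ be its centralizer in $\Sp(W)$,
with Lie algebra $\fa''$, and let $A''^c\subseteq A''$ be the domain of the Cayley
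transform $c(s)=(s+1)(s-1)^{-1}$. Set
\[
\tau(w)(x)=\tfrac14\langle xw,w\rangle,\qquad
\chi_x(w)=\chi\big(\tfrac14\langle xw,w\rangle\big),
\]
so that $\tau\colon W\to\fa''^*$ is the moment map. We write $\Theta$ for the
character of the Weil representation and $T(\tilde s)$ for its Weyl symbol, see
section \ref{weil}. The open subset $W^\circ\subseteq W$, of full measure, is
defined in section \ref{weights}. Wave front sets refer to a subgroup
$\Lambda\subseteq\F^\times$ of finite index, see Appendix \ref{app}, and cotangent
bundles of groups are trivialized by left translations. With $w\in W$ and
$\lambda\in\Lambda$, put
\begin{align*}
S_{\fa''}&=\{(x,\lambda\tau(w));\ x\in\fa'',\ xw=0,\ \tau(w)\ne0\},\\
S_{A''}&=\{(\tilde s,\tfrac\lambda2\tau(w));\ \tilde s\in\wt A'',\ sw=-w,\
\tau(w)\ne0\}.
\end{align*}

\begin{thm}\label{main}
Let $x'\in\h'$ and $h'\in H'$ be regular.
\begin{enumerate}[(i)]
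\item For $\psi\in\Ss(\fa'')$ and $\Psi\in\Ss(\wt A''^c)$, each successive
integral in
\begin{equation}\label{def}
\begin{aligned}
\chc(\psi)&=\int_{A'\backslash W^\circ}\int_{\fa''}
\psi(x)\chi_x(w)\,dx\,d(A'w),\\
\Chc(\Psi)&=\int_{A'\backslash W^\circ}\int_{\wt A''}
\Psi(\tilde s)T(\tilde s)(w)\,d\tilde s\,d(A'w)
\end{aligned}
\end{equation}
converges absolutely. Both distributions are measures. The extension of $\Chc$ by
zero, again denoted $\Chc$, is a locally finite measure on $\wt A''$.

\item $\WF(\chc)$ is the part of $S_{\fa''}$ over $\supp\chc$, and $\WF(\Chc)$ is
the part of $S_{A''}$ over $\supp\Chc$.

\item The sets $S_{\fa''}$ and $S_{A''}$ miss the conormal bundles of the
embeddings
\[
\g\ni x\mapsto x+x'\in\fa'',\qquad
\wt G\ni\tilde g\mapsto\tilde g\tilde h'\in\wt A''.
\]
The pullbacks $\chc_{x'}$ of $\chc$ and $\Chc_{\tilde h'}$ of $\Chc$ exist, and
\begin{align*}
\WF(\chc_{x'})&\subseteq\{(x,\lambda\tau(w)|_\g);\ (x+x')w=0\},\\
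\WF(\Chc_{\tilde h'})&\subseteq\{(\tilde g,\tfrac\lambda2\tau(w)|_\g);\ gh'w=-w\}.
\end{align*}
Their values on a fixed test function are locally constant in $x'$ and
$\tilde h'$.

\item Let $\psi\in\Ss(\g)$. For all sufficiently small $t\in\F^\times$,
\[
|t|^{\dim W}\int_\g\Chc_{\tilde h'_t}(\tilde g_t(x))\psi(x)\,dx
=\Theta(\wt{-1})\chc_{x'}(\psi),
\]
where $\tilde g_t(x)$ is the lift of $-c(t^2x)$ near the identity and
$\tilde h'_t$ is the lift of $c(t^2x')$ near $\wt{-1}$.
\end{enumerate}
\end{thm}

The central statement is (iii), which defines the kernel. In \cite{LP1}, parts (i)
and (ii) are Lemmas 18 and 26, part (iii) is Propositions 19 and 27 together with
the definitions and lemmas following them, and part (iv) is Theorem 30. The local
constancy in (iii) is not stated there, and (iv) is stated as a limit.

\begin{rem}
In \cite{LP1} the scalars $\lambda$ and $\frac12$ are suppressed, and (ii) appears
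without the condition on the support. That condition is automatic if the product
\eqref{product} below has one factor, but it is needed in general. For the split
Cartan subgroup of the pair $(\GL_2,\GL_2)$, the measure $\chc$ is a multiple of
$\delta(\det x_1)\delta(\det x_2)$. It vanishes near $(x_1,x_2)=(0,1)$, although
$S_{\fa''}$ has a non-empty fiber there.
\end{rem}

The only earlier proof we know is that of \cite{LP1}. It describes the Cartan
subgroups over division algebras and checks transversality separately for types I
and II. It finds the wave front sets of two orbital measures, passes to their
Fourier transforms by a theorem on homogeneous distributions, and reaches the group
through the metaplectic cocycle and translated Cayley charts. Then it proves and
applies the general pullback theorem.

We replace these steps by three lemmas. Lemma \ref{moment} obtains transversality
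from a single projection. Lemma \ref{symbol} writes $T(\tilde s)$, at every point
of the group, in terms of a phase linear in $s$ and a compactly supported
amplitude. Lemma \ref{vanish} then reduces the analysis to the vanishing of the
integral of a character over a lattice. This gives (iii) and (iv). Section
\ref{measures} completes (i) and (ii). The analytic facts that we quote are the
standard properties (W1)--(W3) of the Weil representation and the independence of
the wave front set from the choice of a chart.

Several ideas are borrowed. The stability of the subspace $U$ in Lemma
\ref{moment} is an invariant form of the multiplication by powers in
\cite[Lemmas 11 and 13]{LP1}, and the end of that proof is in the spirit of the
Hilbert--Mumford criterion. Lemma \ref{symbol} is a p-adic computation with
coherent states, cf.\ \cite{F}. Lemma \ref{vanish} is a variant of
\cite[Proposition 1.1]{He}. Cutting an oscillatory integral into shells is
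classical, \cite[sections 7.8 and 8.1]{Ho}. The rescaling in section \ref{lowest}
comes from \cite[Theorem 2.13]{P1} and \cite{LP1}.

\section{\bf Cartan subgroups and the moment map.}

\subsection{\bf The weights of the split part.}\label{weights}
The Zariski identity component of $H'$ is a torus, so the elements of $H'$ and of
$\h'$ act semisimply on $W$. Decompose $W$ into weight spaces for $A'$,
\[
W=W_0\oplus\bigoplus_{j=1}^r(X_j\oplus Y_j),\qquad
w=w_0+\sum_j(w_j^++w_j^-),
\]
where $W_0$ has trivial weight and $X_j$, $Y_j$ have opposite weights. Let
$a\in(\F^\times)^r$ act by $1$ on $W_0$, by $a_j$ on $X_j$ and by $a_j^{-1}$ on
$Y_j$. This split torus contains $A'$. It commutes with $G$ and $\h'$, hence lies
in $H'$. Therefore it equals $A'$, and
\begin{equation}\label{product}
A''=\Sp(W_0)\times\GL(X_1)\times\dots\times\GL(X_r).
\end{equation}
In particular $A''^c$ is dense and of full measure in $A''$. Under the trace forms
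on $W_0$ and the $X_j$, the components of $\tau(w)$ are the operators
\begin{equation}\label{rankone}
\tfrac14\langle\,\cdot\,,w_0\rangle w_0,\qquad
\tfrac12\langle\,\cdot\,,w_j^-\rangle w_j^+ ,
\end{equation}
of rank at most one.

Give each weight space the maximum norm in some basis, and set
\begin{gather*}
W^\circ=\{w;\ w_j^+\ne0\text{ for all }j\},\qquad
\Sigma=\{w;\ |w_j^+|=1\text{ for all }j\},\\
B_k=\{w\in\Sigma;\ |w_0|\le q^k,\ |w_j^-|\le q^{2k}\text{ for all }j\},
\qquad C=B_1\setminus B_0 .
\end{gather*}
Normalize the Haar measure of $A'$ by $\vol((\fo^\times)^r)=1$. Then integration
over $A'\backslash W^\circ$ is integration over $\Sigma$ against $dw$. The open
compact sets $B_k$, $k\in\mathbb Z$, exhaust $\Sigma$, and
\begin{equation}\label{scaling}
B_{k+1}=\alpha\varpi^{-1}B_k,\qquad\alpha=(\varpi,\dots,\varpi)\in A'.
\end{equation}
By \eqref{rankone}, the map $\tau|_\Sigma$ is proper and its zero set is
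$\bigcap_kB_k$. Hence
\begin{equation}\label{shell}
\{w\in W^\circ;\ \tau(w)\ne0\}=\F^\times A'C .
\end{equation}

\subsection{\bf The zeros of the moment map.}

\begin{lem}\label{moment}
Suppose that $(x+x')w=0$ with $x\in\g$ and $x'\in\h'$ regular, or that $gh'w=-w$
with $g\in G$ and $h'\in H'$ regular. If $\tau(w)|_\g=0$, then $\tau(w)=0$.
\end{lem}

\begin{proof}
Let $b$ be $x'$ or $h'$, and let $*$ be the adjoint for the symplectic form. The
commutant $\cA$ of $G'$ in $\End(W)$ is a semisimple $*$-stable algebra. It
contains $G$, and $\g=\{y\in\cA;\ y^*=-y\}$. For $y\in\cA$,
\[
2\langle yw,w\rangle=\langle(y-y^*)w,w\rangle=0 .
\]
Thus $U=\cA w$ is isotropic. Since $b$ commutes with $\cA$ and $bw\in U$, the
space $U$ is $b$-stable.

The algebra $\cA[b]$ is a quotient of $\cA\otimes\F[b]$, so it is semisimple.
Choose a projection $e$ of $W$ onto $U$ which commutes with it. As $b^*$ is $-b$
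or $b^{-1}$, the element $\zeta=e-e^*\in\fsp(W)$ commutes with $G$ and with $b$.
By regularity, $\zeta\in\h'$. Isotropy means that $e^*e=0$, which gives
\[
\zeta w=w,\qquad\zeta^2=e+e^*-ee^*,\qquad\zeta^3=\zeta .
\]
Let $a_t$ act by $t$, $1$, $t^{-1}$ on the eigenspaces of $\zeta$ for $1$, $0$,
$-1$. These elements form a split torus in $\Sp(W)$ which commutes with $G$ and
$\h'$. Hence $a_t\in A'$, and $\tau(w)=\tau(a_tw)=t^2\tau(w)$ for all
$t\in\F^\times$.
\end{proof}

\section{\bf The construction of $\chc_{x'}$ and $\Chc_{\tilde h'}$.}

\subsection{\bf The symbol of the Weil representation.}\label{weil}
We use the following facts, see \cite[chapter 2]{MVW}, \cite[section 5]{AP},
\cite{T}, and the summary in \cite[sections 2 and 3]{LP2}.
\begin{itemize}
\item[(W1)] The smooth Heisenberg representation $\rho$ satisfies
$\rho(u)\rho(v)=\chi(\frac12\langle u,v\rangle)\rho(u+v)$. It is admissible and
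its matrix coefficients lie in $\Ss(W)$. The Weil representation $\omega$ is a
smooth representation on the same space, with
$\omega(\tilde s)\rho(u)=\rho(su)\omega(\tilde s)$.
\item[(W2)] The Weyl symbol is the distribution
\[
T(\tilde s)(\phi)=\tr\Big(\omega(\tilde s)\int_W\phi(w)\rho(-w)\,dw\Big)
\qquad(\phi\in\Ss(W)).
\]
Where $\det(s-1)\ne0$ it is the function $\Theta(\tilde s)\chi_{c(s)}$. On this
set $\Theta$ is locally constant and $|\Theta(\tilde s)|=|\det(s-1)|^{-1/2}$.
\item[(W3)] For an orthogonal sum of symplectic spaces,
$T(\tilde s_1\tilde s_2)=T(\tilde s_1)\otimes T(\tilde s_2)$. For a complete
polarization $W=X\oplus Y$, the function $\Theta(\tilde s)|\det(s-1)_X|$ extends
to a locally constant character of $\wt{\GL}(X)$.
\end{itemize}

Let $N$ denote either $\fa''$ or $\wt A''$. To treat them together, put
\begin{align*}
&T(x)=\chi_x,\quad z(x)=x,\quad\kappa=1&&\text{if }N=\fa'',\\
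&z(\tilde s)=-\tfrac12(1+s),\quad\kappa=\tfrac12&&\text{if }N=\wt A'',
\end{align*}
and let $Q_w(n)=\frac14\langle z(n)w,w\rangle$ for $n\in N$. Then
\begin{equation}\label{dQ}
z(n)w=0\quad\Longrightarrow\quad d_nQ_w=\kappa\tau(w).
\end{equation}
This is clear on the Lie algebra. On the group it follows from
$d_{\tilde s}Q_w(y)=-\frac18\langle syw,w\rangle
=-\frac18\langle yw,s^{-1}w\rangle$.

\begin{lem}\label{symbol}
Let $L\subseteq W$ be a lattice with $\chi(\frac12\langle L,L\rangle)=1$. There is
a locally constant map $N\ni n\mapsto\sigma_n\in\Ss(W)$ such that
\[
T(n)(\phi)=\int_W\chi(Q_w(n))\,\sigma_n(z(n)w)\,\phi(w)\,dw
\]
for every $\phi\in\Ss(W)$ invariant under translation by $L$.
\end{lem}

\begin{proof}
Against such a $\phi$, an integrand may be replaced by its average over the cosets
of $L$. Let $dl$ have mass one on $L$. On the Lie algebra,
$\chi_x(w+l)=\chi_x(w)\chi(\frac12\langle xw,l\rangle)\chi_x(l)$, so we take
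\[
\sigma_x(v)=\int_L\chi(\tfrac12\langle v,l\rangle)\chi_x(l)\,dl .
\]

On the group, let $P=\int_L\rho(l)\,dl$, a projection of finite rank. Put
$u=-w/2$. Since $\rho(u)\rho(l)\rho(u)=\rho(-w+l)$, the average of $\rho(-w)$ is
$\rho(u)P\rho(u)$. By (W1),
\[
\tr\big(\omega(\tilde s)\rho(u)P\rho(u)\big)
=\tr\big(\rho(u)\rho(su)\omega(\tilde s)P\big)
=\chi(\tfrac12\langle u,su\rangle)\tr\big(\rho(u+su)\omega(\tilde s)P\big).
\]
Here $\frac12\langle u,su\rangle=Q_w(\tilde s)$ and $u+su=z(\tilde s)w$. So we
take $\sigma_{\tilde s}(v)=\tr(\rho(v)\omega(\tilde s)P)$. This is a finite sum of
matrix coefficients of $\rho$. It is locally constant in $\tilde s$ because
$\omega$ is smooth and $P$ has finite rank.
\end{proof}

In particular $T(n)(\phi)$ is locally constant in $n$ for every $\phi\in\Ss(W)$.
Also, $T(n)$ is $A'$-invariant. This is evident on $\fa''$ and on $\wt A''^c$, and
follows on $\wt A''$ by density.

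\subsection{\bf The truncated integrals.}
Define locally constant functions on $N$ by
\[
u_k(n)=T(n)(1_{B_k}).
\]
Fix $L$ as in Lemma \ref{symbol}, so small that $C+L=C$. Let $k\ge0$ and
$t=\varpi^k$. By \eqref{scaling}, the set $B_{k+1}\setminus B_k$ is an
$A'$-translate of the $L$-invariant set $t^{-1}C$. Therefore
\begin{equation}\label{difference}
u_{k+1}(n)-u_k(n)=|t|^{-\dim W}\int_C
\chi(t^{-2}Q_w(n))\,\sigma_n(t^{-1}z(n)w)\,dw .
\end{equation}
As $n$ varies, the phase oscillates on the scale $|t|^2$, while the amplitude
changes only on the scale $|t|$. The next lemma exploits this.

\begin{lem}\label{vanish}
Let $M\subseteq\F^d$ be open, let $Z\colon M\to\End(W)$ be analytic, and set
$f_w(m)=\frac14\langle Z(m)w,w\rangle$. Let $\psi\in\Ss(M)$ and
$\sigma\in\Ss(W)$. Let $\Xi\subseteq(\F^d)^*$ be a non-empty closed set such that
\[
m\in\supp\psi,\quad w\in C,\quad Z(m)w=0
\quad\Longrightarrow\quad d_mf_w\notin\Xi .
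\]
Then for all sufficiently small $t\in\F^\times$,
\[
\int_M\psi(m)\,\sigma(t^{-1}Z(m)w)\,\chi\big(t^{-2}(f_w(m)-\xi(m))\big)\,dm=0
\qquad(w\in C,\ \xi\in\Xi).
\]
If $Z$ belongs to an analytic family, one bound on $|t|$ serves for all nearby
members of the family.
\end{lem}

\begin{proof}
By compactness there is $\delta>0$ such that
\[
\max\{|Z(m)w|,\ \dist(d_mf_w,\Xi)\}>\delta\qquad(m\in\supp\psi,\ w\in C).
\]
Choose a lattice $D\subseteq\F^d$ so large that $\chi\circ\eta$ is non-trivial on
$D$ for every linear form $\eta$ with $|\eta|>\delta$. For small $t$, the function
$\psi$ is constant on the cosets of $t^2D$. Uniformly for $m\in\supp\psi$ and
$y\in D$,
\[
Z(m+t^2y)=Z(m)+t^2d_mZ(y)+O(|t|^4).
\]
Both $\sigma$ and $\chi$ are invariant under small translations. So for small $t$,
independently of $w$ and $\xi$, the integrand $I$ satisfies
\[
I(m+t^2y)=I(m)\,\chi\big((d_mf_w-\xi)(y)\big)\qquad(m\in\supp\psi,\ y\in D).
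\]
If $I(m)\ne0$, then $Z(m)w\in t\supp\sigma$, and this set lies in the ball of
radius $\delta$ once $t$ is small. In that case $|d_mf_w-\xi|>\delta$, and the
character on the right is non-trivial. Thus $I$ has integral zero over every coset
of $t^2D$. The inequality defining $\delta$ and the Taylor estimate hold uniformly
for nearby members of a family.
\end{proof}

\begin{pro}\label{stable}
Let $\iota\colon M\to N$ be a map of analytic manifolds such that
\begin{equation}\label{star}
w\in C,\quad z(\iota(m))w=0\quad\Longrightarrow\quad d_m(Q_w\circ\iota)\ne0 .
\end{equation}
\begin{enumerate}[(a)]
\item For $\psi\in\Ss(M)$, the sequence $\int u_k(\iota(m))\psi(m)\,dm$ is
constant from some index on. If $\iota$ belongs to an analytic family, one index
serves for all nearby members.
\item The set
\[
\Gamma_\iota=\{(m,\lambda\,d_m(Q_w\circ\iota));\
\lambda\in\Lambda\F^{\times2},\ w\in C,\ z(\iota(m))w=0\}
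\]
is a closed cone, and $u_k\circ\iota$ converges in $\Ss^*_{\Gamma_\iota}(M)$. In
particular the wave front set of the limit lies in $\Gamma_\iota$.
\end{enumerate}
\end{pro}

\begin{proof}
The cone is closed by \eqref{star} and the compactness of $C$. The other claims
are local. So we may assume that $M$ is open in $\F^d$, and that
$\sigma_{\iota(m)}=\sigma$ depends neither on $m$ nor on the member of the family.

Let $V$ be a closed cone, possibly empty, with
$(\supp\psi\times V)\cap\Gamma_\iota=\emptyset$. The set
$\Xi=\F^{\times2}V\cup\{0\}$ is closed, since $\Lambda$ has finite index. Lemma
\ref{vanish} applies to it, with $Z=z\circ\iota$. By \eqref{difference}, there is
$k_0$ such that the Fourier transforms $\cF(\psi\cdot u_k\circ\iota)$, $k\ge k_0$,
all agree on $\Xi$. Agreement at $0$ is (a). Agreement on $V$ gives (b), because
the finitely many transforms with $0\le k\le k_0$ have compact support.
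\end{proof}

\subsection{\bf The definitions.}\label{definitions}
First let $\iota$ be the identity of $N$. Condition \eqref{star} holds by
\eqref{shell} and \eqref{dQ}. We \emph{define} $\chc$ on $\fa''$, and $\Chc$ on
all of $\wt A''$, as $\lim u_k$.

This agrees with \eqref{def}. Each inner integral there is the value at $\tau(w)$
of a Fourier transform of an element of $\Ss(\fa'')$; on the group, substitute
$x=c(s)$. As a function on $\Sigma$ it is therefore locally constant and supported
in some $B_k$. So the outer integral converges absolutely and equals
$\int u_k\psi$, or $\int u_k\Psi$, for large $k$. Section \ref{measures} will show
that our $\Chc$ is the extension by zero.

Let $S$ be $S_{\fa''}$ or $S_{A''}$, and let $S^\circ\subseteq S$ be the subset
obtained by requiring $w\in W^\circ$. The kernel of $z(n)$ is $A'$-stable, so
\eqref{shell} and \eqref{dQ} give $\Gamma_{\mathrm{id}}=S^\circ$. Thus
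\begin{equation}\label{upper}
u_k\text{ converges in }\Ss^*_{S^\circ}(N),\qquad
\WF(\lim u_k)\subseteq S^\circ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\iota$ be one of the two embeddings. Since $h'$ commutes with $G$, the
derivative of $\iota$ is in both cases the inclusion $\g\subseteq\fa''$. Lemma
\ref{moment} says exactly that $S$ misses the conormal bundle. By \eqref{upper}
and Lemma A.1, the pullback exists and equals $\lim u_k\circ\iota$.

If $z(\iota(m))w=0$, then $d_m(Q_w\circ\iota)=\kappa\tau(w)|_\g$. So Lemma
\ref{moment} also gives \eqref{star}, and Proposition \ref{stable}(b) yields the
bounds on the wave front sets. By Proposition \ref{stable}(a), for large $k$,
\[
\chc_{x'}(\psi)=\int_\g u_k(x+x')\psi(x)\,dx,\qquad
\Chc_{\tilde h'}(\Psi)=\int_{\wt G}u_k(\tilde g\tilde h')\Psi(\tilde g)\,d\tilde g .
\]
The same $k$ works in a neighborhood of $x'$ or $\tilde h'$, which proves the
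local constancy.
\end{proof}

\section{\bf The measures $\chc$ and $\Chc$.}\label{measures}

By (W3), the function $u_k$ is the product of the corresponding functions for the
factors in \eqref{product}. Hence $\chc$ and $\Chc$ are locally tensor products.
To finish (i), it suffices to show for a single factor that both are measures and
that $\det(s-1)=0$ defines a null set for $\Chc$.

\subsection{\bf A symplectic factor.}
Let $W=W_0$, so that $B_k$ is a lattice. Let $B_k^\perp$ be its annihilator under
$\chi(\langle\cdot,\cdot\rangle)$. For invertible $x$, the usual squaring of a
Gauss sum gives
\[
|u_k(x)|^2=\vol(B_k)\int_{B_k\cap\,2x^{-1}B_k^\perp}\chi_x(v)\,dv
\le|\det(x/2)|^{-1}.
\]
Equality holds for large $k$, since $B_k^\perp$ shrinks to $0$. By (W2), the same
statement holds almost everywhere on the group, with the bound
$|\det z(\tilde s)|^{-1}$. Also, \eqref{difference} shows that $u_k(n)$ is
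eventually constant when $z(n)$ is invertible.

The function $|\det z|^{-1/2}$ is locally integrable. Indeed, identify $\fsp(W)$
with the symmetric matrices. The determinant has the form $\beta x_{11}+\gamma$,
where $\beta$ is the complementary minor, and
\[
\int_\fo|\beta x_{11}+\gamma|^{-1/2}\,dx_{11}\le\mathrm{const}\cdot|\beta|^{-1/2}.
\]
Induction on the size and homogeneity settle the Lie algebra. The group is covered
by the charts $s=s_0(1+y)(1-y)^{-1}$ with $\det(s_0-1)\ne0$, and the identity
$(s+1)(1-y)=(s_0-1)(c(s_0)+y)$ reduces its case to the previous one.

By dominated convergence, $\chc$ and $\Chc$ are locally integrable functions,
non-zero almost everywhere.

\subsection{\bf A general linear factor.}
Let $W=X\oplus Y$ and $\fa''=\End(X)$. Then
\[
u_k(x)=\int_{|v|=1}\delta_k(xv)\,dv,\qquad
\delta_k(v)=\int_{v'\in Y,\ |v'|\le q^{2k}}\chi(\tfrac12\langle v,v'\rangle)\,dv' .
\]
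The functions $\delta_k$ on $X$ are non-negative, have the same positive mass, and
their supports shrink to $0$. So $\delta_k(xv)\,dx$ tends to a Haar measure
$\mu_v$ on the subspace $\{x;\ xv=0\}$. The stabilizer in $\GL(X)$ of the norm is
transitive on the unit sphere, and a test function $\psi$ has only finitely many
right translates under it. Hence the convergence on $\psi$ is uniform in $v$, and
$\mu_v(\psi)$ is locally constant in $v$. Thus
\[
\chc=\int_{|v|=1}\mu_v\,dv
\]
is a positive measure with support $\{\det x=0\}$. The polynomial $\det(1+x)$ does
not vanish at $0$, so its zero set is null for every $\mu_v$, and therefore for
$\chc$.

On the group put $x=z(\tilde s)|_X$. If $s-1$ is invertible, then on $X$ we have
$1+x=\frac12(1-s)$ and $c(s)(1+x)=x$. Replacing $v$ by $(1+x)v$, we get
\[
u_k(\tilde s)=\Theta(\tilde s)u_k(c(s))
=\nu(\tilde s)\int_{|v+xv|=1}\delta_k(xv)\,dv,\qquad
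\nu(\tilde s)=\Theta(\tilde s)|\det(1+x)| .
\]
By (W3), $\nu$ extends to a locally constant function without zeros. Once
$\delta_k$ is supported in $|v|<1$, the condition $|v+xv|=1$ may be replaced by
$|v|=1$. Then $u_k(\tilde s)=\nu(\tilde s)u_k(x)$, and by density this holds for
all $\tilde s$. Thus $\Chc=\nu\cdot\chc$ in the local coordinate $x$. It is a
measure for which $\det(s-1)=0$ defines a null set. This proves Theorem
\ref{main}(i).

\subsection{\bf The exact wave front set.}
We have seen that $n$ is in the support of $\lim u_k$ if and only if $z(n)$ kills
a non-zero vector $v_j$ in each $X_j$. If $w_j^+=0$, replacing $(w_j^+,w_j^-)$ by
$(v_j,0)$ does not change $\tau(w)$. So $S^\circ$ is precisely the part of $S$
over the support.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By \eqref{upper}, it remains to show that $S^\circ$ is contained in the wave front
set. Let $x\in\fa''$, $w\in W^\circ$, $xw=0$ and $\eta=\tau(w)\ne0$. It suffices
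to find, in any neighborhood of $x$, a test function $\psi$ with
\begin{equation}\label{nonzero}
\cF(\psi\chc)(t^{-2}\eta)\ne0\qquad\text{for all small }t\in\F^\times .
\end{equation}
We choose $\psi$ as a product over the factors. In a factor where the component of
$\eta$ is zero, a suitable function exists because the component of $x$ is in the
support. So assume that there is one factor and that $\eta\ne0$.

Let $\psi=1_{x+D}$ for a small lattice $D\subseteq\fa''$, with annihilator
$D^\perp\subseteq\fa''^*$. Since $\eta(x)=0$, formula \eqref{def} gives
\[
\cF(\psi\chc)(t^{-2}\eta)=\vol(D)\int_{E_t}\chi_x(v)\,dv,\qquad
E_t=\{v\in\Sigma;\ \tau(v)\in t^{-2}\eta+D^\perp\}.
\]
The set $E_t$ is open and compact, and contains an $A'$-translate of $t^{-1}w$.
For $v\in E_t$, view $\xi=\tau(v)$ and $\eta$ as the operators \eqref{rankone}.
Then $x\eta=\eta x=0$, and $\xi$ has rank at most one, so
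\[
\tr(x\xi)\,\xi=\xi x\xi=(\xi-t^{-2}\eta)\,x\,(\xi-t^{-2}\eta).
\]
As $t\to0$, the right side stays bounded and $|\xi|\to\infty$, uniformly on $E_t$.
Hence $\chi_x(v)=\chi(\tr(x\xi))=1$ on $E_t$ for small $t$, and \eqref{nonzero}
follows.

Now let $sw=-w$, with $w\in W^\circ$ and $\tau(w)\ne0$. Suppose first that
$s\in A''^c$. Then $c(s)w=0$, and $\Chc=\Theta\cdot\chc$ in the chart $c$. Since
$d_sc(y)=-2(s-1)^{-1}sy(s-1)^{-1}$, we have $\tau(w)\circ d_sc=\frac12\tau(w)$.
Therefore $(\tilde s,\frac12\tau(w))\in\WF(\Chc)$.

In general, the generalized $1$-eigenspace $W^1$ of $s$ is symplectic, $A'$-stable
and orthogonal to $w$. The centralizer of $A'$ in $\Sp(W^1)$ is again of the form
\eqref{product}. So an arbitrarily small change of $s|_{W^1}$ moves $s$ into
$A''^c$ and preserves the equation $sw=-w$. The claim follows because the wave
front set is closed.
\end{proof}

\section{\bf Recovering $\chc$ from $\Chc$.}\label{lowest}

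\begin{proof}[Proof of Theorem \ref{main}(iv)]
The element $h'_t=c(t^2x')$ lies in $H'$ and is regular, since it has the same
centralizer as $x'$. For $x\in\supp\psi$ and small $\varepsilon\in\F$, put
\[
\iota_\varepsilon(x)=(x+x')(1+\varepsilon xx')^{-1}\in\fa''.
\]
The map $\iota_0$ satisfies \eqref{star}. By Proposition \ref{stable}(a), there is
$k_0$ such that $\int u_k(\iota_\varepsilon(x))\psi(x)\,dx$ is independent of
$k\ge k_0$ for all small $\varepsilon$. Since $u_{k_0}$ is locally constant,
\begin{equation}\label{family}
\int_\g u_k(\iota_\varepsilon(x))\psi(x)\,dx=\chc_{x'}(\psi)
\qquad(k\ge k_0,\ \varepsilon\text{ small}).
\end{equation}

Let $\tilde s=\tilde g_t(x)\tilde h'_t$. As $x$ and $x'$ commute,
$c(s)=t^2\iota_{t^4}(x)$. For small $t$ we have $\Theta(\tilde s)=\Theta(\wt{-1})$
on $\supp\psi$. If $|t|=q^{-l}$, then $tB_k=\alpha^lB_{k-l}$ by \eqref{scaling}.
Hence
\[
|t|^{\dim W}u_k(\tilde g_t(x)\tilde h'_t)=\Theta(\wt{-1})\,u_{k-l}(\iota_{t^4}(x)).
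\]
Fix a small $t$, integrate against $\psi(x)\,dx$, and let $k\to\infty$. Since
$\tilde g_t$ is an open embedding near $\supp\psi$, the left side tends to the left
side of (iv). By \eqref{family}, the right side tends to
$\Theta(\wt{-1})\chc_{x'}(\psi)$.
\end{proof}

\appendix
\section{\bf Wave front sets and pullbacks}\label{app}

We recall the definitions, following \cite[chapter VIII]{Ho}, \cite{He} and
\cite[section 2]{CHLR}. On an analytic manifold we identify distributions with
generalized functions by means of a measure which has a positive locally constant
density in charts. On a group this is the Haar measure.

A cone is a $\Lambda$-stable set of non-zero covectors. In a chart, let
$\cF(\psi u)(\xi)$ be the value of the distribution $u$ on
$m\mapsto\psi(m)\chi(-\xi(m))$. A point $(m,\xi)$, $\xi\neq0$, is outside $\WF(u)$
if there is an open cone $V\ni\xi$ such that $V\cap\supp\cF(\psi u)$ is bounded for
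all $\psi$ supported in some neighborhood of $m$. The wave front set is a closed
cone in $T^*N\setminus0$, independent of the charts, \cite{He}, \cite{CHLR}.

Let $\Gamma$ be a closed cone. Locally constant functions $u_k$, $k\geq 0$,
converge to $u$ in $\Ss^*_\Gamma(N)$ if they converge weakly and, in every chart,
\[
V\cap\bigcup_k\supp\cF(\psi u_k)\quad\text{is bounded}
\]
whenever $V$ is a closed cone with $(\supp\psi\times V)\cap\Gamma=\emptyset$. This
implies $\WF(u)\subseteq\Gamma$. The pullback of $u$ by a map $\iota$ is defined
by continuity for this convergence, that is, as $\lim u_k\circ\iota$. We need it
only for embeddings, where the justification is short.

\begin{lemA}
Let $M\subseteq N$ be a submanifold whose conormal bundle misses $\Gamma$. If
$u_k\to u$ in $\Ss^*_\Gamma(N)$, then $u_k|_M$ converges weakly, and the limit
depends only on $u$.
\end{lemA}

\begin{proof}
Take a chart $\F^d\times\F^e$ in which $M=\F^d\times0$, and a test function $\psi$
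on $M$ supported in this chart. Since $\Gamma$ is closed, there is a lattice
$D\subseteq\F^e$ such that $\Gamma$ contains no covector $(0,\eta)$ over
$\supp\psi\times D$. The Fourier transforms of the functions
\[
f_k(y)=1_D(y)\int u_k(m,y)\psi(m)\,dm
\]
are then supported in one bounded set. So all the $f_k$ are invariant under any
sufficiently small lattice $D'\subseteq D$, and
\[
f_k(0)=\vol(D')^{-1}u_k(\psi\otimes1_{D'})\longrightarrow
\vol(D')^{-1}u(\psi\otimes1_{D'}).\qedhere
\]
\end{proof}

\end{document}
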